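\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Long cycles by counting forests]{Long cycles in random subgraphs of $\HH$-free graphs by counting forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $G$ be an $\HH$-free graph with minimum degree at least $k$ and let $G_p$ be obtained by retaining its edges independently with probability $p \ge \frac{1+\eps}{k}$. Krivelevich and Samotij proved that, with probability at least $1-\exp(-\delta k)$, the graph $G_p$ has a cycle of length at least $n_\HH(\delta k)$. Here $\delta>0$ depends only on $\eps$, and $n_\HH(d)$ is the least order of an $\HH$-free graph with average degree at least $d$. We give a short, self-contained proof of this theorem. It is a single union bound over the spanning forests of $G$, which we count by deletion and contraction. The proof needs no branching process, sprinkling, or concentration inequality, and it works as soon as the average degree of $G$ is at least $k$.
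\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

For a finite graph $G$ and $p \in [0,1]$, let $G_p$ be the random spanning subgraph of $G$ in which the edges are retained independently, each with probability $p$. When $G=K_n$, this is the binomial random graph $G(n,p)$. Erd\H{o}s and R\'enyi~\cite{ErRe60} discovered that for $p \ge \frac{1+\eps}{n}$ it typically has a component of linear size, and the work of Ajtai, Koml\'os, and Szemer\'edi~\cite{AjKoSz81} shows that it even has a path and a cycle of linear length. Krivelevich and Sudakov~\cite{KrSu} found a simple proof of the latter result, based on depth-first search, and extended the statement about paths to all host graphs of large minimum degree.

Cycles are harder to obtain, since a general host graph may have no edge that closes a given long path. Krivelevich and Samotij~\cite{KrSa} overcame this difficulty, and showed in addition that forbidding subgraphs in $G$ can force longer cycles in $G_p$. A graph is \emph{$\HH$-free} if it has no subgraph isomorphic to a member of the family $\HH$. As in~\cite{KrSa}, we call a finite, possibly empty, family \emph{good} if all its members are connected and contain a cycle, and we write $n_\HH(d)$ for the least order of an $\HH$-free graph with average degree at least $d$.

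\begin{thm}[Krivelevich and Samotij~\cite{KrSa}]
  \label{thm:KS}
  For every $\eps>0$ there is a $\delta>0$ such that, for all sufficiently large $k$, every good family $\HH$, every $\HH$-free graph $G$ with minimum degree at least $k$, and every $p \ge \frac{1+\eps}{k}$,
  \[
  \Pr\big(\text{$G_p$ has a cycle of length at least $n_\HH(\delta k)$}\big) \ge 1 - \exp(-\delta k).
  \]
\end{thm}

Most of the proof in~\cite{KrSa} is spent showing that $G_p$ has linear \emph{excess}, that is, linearly many edges outside a maximal forest. A stopped martingale puts many vertices in large components. A union bound over vertex sets shows that these vertices span many edges of $G$. Sprinkling then gives linear expected excess, and a martingale concentration inequality makes this hold with high probability. Finally, the cycle is found by analyzing the queries made by depth-first search.

Recently, Hou and Yin~\cite{HoYi} proved that average degree $k$ already suffices for a cycle of length $\Omega_\eps(k)$, with failure probability exponentially small in the order of $G$. They follow the same scheme, adding a vertex-splitting step and a search estimate of Christoph, Morawski, and Wigderson~\cite{ChMoWi}; they also give a second proof of the excess bound, by multitype branching processes. For cycles of length close to $k$ when $pk$ is large, see~\cite{ChMuWi, KrLeSu, Ri}.

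The purpose of this note is to prove Theorem~\ref{thm:KS} without studying either the component sizes or the excess of $G_p$. The argument gives the following stronger statement.

\begin{thm}
  \label{thm:main}
  Let $\eps \in (0,1]$, let $\delta = \eps^3/400$, let $k>0$, and let $\ell \ge 2$ be an integer. Suppose that an $n$-vertex graph $G$ has average degree at least $k$, while each of its subgraphs on at most $\ell$ vertices has average degree at most $\delta k$. If $p \ge \frac{1+\eps}{k}$, then
  \[
  \Pr\big(\text{$G_p$ has a cycle longer than $\ell$}\big) \ge 1 - \exp(-\delta n).
  \]
\end{thm}

To deduce Theorem~\ref{thm:KS}, we may assume that $\eps \le 1$. Let $k \ge 2/\delta$ and put $\ell = n_\HH(\delta k)-1$, so that $\ell \ge \delta k \ge 2$. A subgraph of $G$ on at most $\ell$ vertices is $\HH$-free, and so its average degree is below $\delta k$ by the definition of $n_\HH$. Hence Theorem~\ref{thm:main} applies, and $n>k$ gives the required probability.

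The new ingredients are the reduction to a weighted count of forests and an inequality for this count, Lemma~\ref{lemma:forests}. The idea of closing a cycle with a back edge of a depth-first search forest comes from~\cite{KrLeSu, KrSa}, see also~\cite{Ri}, and Lemma~\ref{lemma:short} is a variant of the subtree argument in~\cite[Section~5.3]{KrSa}. The induction that proves Lemma~\ref{lemma:forests} optimizes one variable at a time, in the spirit of Gurvits's proof~\cite{Gu} of the van der Waerden conjecture. The form of its hypothesis was suggested by the matching polynomial bound on forests due to Bencs and Csikv\'ari~\cite{BeCs}. No result from these papers is assumed.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:DFS} contains two deterministic facts about rooted forests. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and comment on the bounds in Section~\ref{sec:remarks}.

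\section{Preliminaries}
\label{sec:prelim}

All graphs are finite and simple. We write $V$ for the vertex set of $G$, $e(G)$ for its number of edges, and $G[W]$ for the subgraph induced by $W \subseteq V$. Spanning subgraphs of $G$ are identified with their edge sets. A \emph{forest of $G$} is any acyclic spanning subgraph; isolated vertices count among its trees.

We fix a linear order on $V$ and always root a tree at its smallest vertex, so that a forest determines its own roots. The \emph{ancestors} of a vertex $v$ are the other vertices on the path from $v$ to its root.

\section{Depth-first search forests}
\label{sec:DFS}

Fix an integer $\ell \ge 2$. Given a forest $F$ of $G$ and a vertex $v$, let $P_v$ consist of the first $\ell$ vertices on the path in $F$ from $v$ to its root, or of the whole path if it has fewer vertices. Call an edge of $G$ \emph{short} if it has the form $\{u,v\}$ with $u \in P_v$, and let $S(F)$ be the set of short edges. Note that $F \subseteq S(F)$.

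\begin{lemma}
  \label{lemma:DFS}
  If a spanning subgraph $G'$ of $G$ has no cycle longer than $\ell$, then $F \subseteq G' \subseteq S(F)$ for some forest $F$ of $G$.
\end{lemma}
\begin{proof}
  Run depth-first search on $G'$: move to an unvisited neighbor of the current vertex if there is one, and retreat to its parent otherwise. Start each new tree at the smallest unvisited vertex, which is therefore its root, and let $F$ be the resulting forest.

  Let $\{u,v\} \in G'$, with $u$ visited first. The search cannot retreat from $u$ before it has visited $v$, so $u$ is an ancestor of $v$. The path from $v$ to $u$ in $F$ either is the edge $\{u,v\}$ or forms a cycle of $G'$ with it. In both cases the path has at most $\ell$ vertices, so $u \in P_v$.
\end{proof}

\begin{lemma}
  \label{lemma:short}
  Suppose that $G$ has $n \ge \ell$ vertices and that every $\ell$ of them span at most $d\ell/2$ edges. Then $|S(F)| \le 6dn$ for every forest $F$ of $G$.
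\end{lemma}
\begin{proof}
  Every set $W$ of at most $2\ell-1$ vertices spans at most $2d\ell$ edges. Indeed, we may assume that $|W| \ge \ell$, and then a random $\ell$-subset of $W$ contains a given edge of $G[W]$ with probability at least $\frac{\ell(\ell-1)}{(2\ell-1)(2\ell-2)} \ge \frac14$.

  Walk around the trees of $F$ one after another, starting each at its root and traversing each edge twice. This lists all the vertices, with repetitions, in a sequence of length at most $2n$. Each step, from $v$ to $w$ say, goes to a child, to the parent, or to a new root, and in every case $|P_w \setminus P_v| \le 1$. Cut the sequence into at most $\lceil 2n/\ell \rceil \le 3n/\ell$ blocks of at most $\ell$ consecutive terms. The union of the sets $P_v$ over one block has at most $2\ell-1$ vertices, and every short edge lies inside one of these unions. Therefore $|S(F)| \le (3n/\ell) \cdot 2d\ell = 6dn$.
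\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Proof outline}

If $G_p$ has no long cycle, then it contains some forest $F$ and misses every edge outside $S(F)$. As $S(F)$ is small, for a given $F$ this has probability at most $p^{|F|}e^{-pe(G)+O(\delta n)}$. We will show that $\sum_F p^{|F|}$ is smaller than $e^{pe(G)}$ by a factor exponential in $n$ once $pe(G) \ge (1+\eps)n/2$. The union bound then finishes the proof.

\subsection{Bounding the weighted number of forests}

\begin{lemma}
  \label{lemma:forests}
  For every $n$-vertex graph $G$, every $p>0$, and every $t \in [0,1)$,
  \[
  \sum_F p^{|F|} \le \left(\frac{e^{-t}}{1-t}\right)^n \exp\big((1-t^2)\, p\, e(G)\big),
  \]
  where the sum is over all forests of $G$.
\end{lemma}
\begin{proof}
  We prove a more general inequality, in which each vertex has its own value of $t$. For $R \subseteq V$, let $Z(G,R)$ be the sum of $p^{|F|}$ over the forests $F$ of $G$ in which no two vertices of $R$ share a tree. We claim that if $x \in [0,1]^V$ and $R = \{v \colon x_v = 1\}$, then
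  \begin{equation}
    \label{eq:induction}
    Z(G,R) \le B(G,x) := \prod_{v \notin R} \frac{e^{-x_v}}{1-x_v} \prod_{\{u,v\} \in G} e^{p(1-x_ux_v)}.
  \end{equation}
  The lemma is the case $x = (t,\ldots,t)$, in which $R = \emptyset$.

  We prove~\eqref{eq:induction}, for all $G$ and $x$, by induction on $e(G) + |V \setminus R|$. If $R = V$, both sides equal $1$. Otherwise, pick a vertex $v \notin R$, choosing one with a neighbor in $R$ if possible. Write $x^{(s)}$ for the vector obtained from $x$ by changing $x_v$ to $s$, and let
  \[
  C = B(G,x^{(1)}) \qquad \text{and} \qquad a = 1 + p\sum_{u \colon \{u,v\} \in G} x_u.
  \]
  By induction, $Z(G,R \cup \{v\}) \le C$. When the value at $v$ is lowered from $1$ to $s \in [0,1)$, the product $B$ acquires the factor $e^{-s}/(1-s)$, and the factor of each edge $\{u,v\}$ is multiplied by $e^{p(1-s)x_u}$. Hence
  \begin{equation}
    \label{eq:min}
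    \min_{0 \le s < 1} B(G,x^{(s)}) = C \cdot \min_{0 \le s < 1} \frac{e^{(1-s)a-1}}{1-s} = aC,
  \end{equation}
  by the inequality $e^{y-1} \ge y$; the minimum is attained at $s = 1-1/a$. In particular, $B(G,x) \ge aC$, and it suffices to show that $Z(G,R) \le aC$.

  If $v$ has no neighbor in $R$, then by the choice of $v$ no edge of $G$ leaves $R$. The tree containing $v$ thus never meets $R$, and $Z(G,R) = Z(G,R \cup \{v\}) \le C \le aC$.

  Suppose now that an edge $f$ joins $v$ to $R$. Deleting $f$ is a bijection from the forests counted by $Z(G,R)$ that contain $f$ to the forests counted by $Z(G,R \cup \{v\})$, so
  \[
  Z(G,R) = Z(G-f,R) + p \cdot Z(G,R \cup \{v\}).
  \]
  Replacing $G$ by $G-f$ turns $a$ into $a-p \ge 1$. It does not change $C$, since $x^{(1)}$ equals $1$ at both ends of $f$. By induction, $Z(G-f,R) \le B(G-f,x^{(s)})$ for every $s \in [0,1)$, so~\eqref{eq:min}, applied to $G-f$, gives $Z(G-f,R) \le (a-p)C$. Consequently,
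  \[
  Z(G,R) \le (a-p)C + pC = aC. \qedhere
  \]
\end{proof}

\subsection{Finding a long cycle}

Let $G$ be as in Theorem~\ref{thm:main}. Having a cycle longer than $\ell$ is an increasing property, so we may assume that $p = \frac{1+\eps}{k}$. Since the average degree of $G$ exceeds $\delta k$, we have $n > \ell$. Lemma~\ref{lemma:short} with $d = \delta k$ shows that every forest $F$ of $G$ satisfies $p|S(F)| \le 12\delta n$, and hence
\[
\Pr\big(F \subseteq G_p \subseteq S(F)\big) = p^{|F|}(1-p)^{e(G)-|S(F)|} \le p^{|F|} \exp\big(12\delta n - p\,e(G)\big).
\]
Summing over $F$ and using Lemmas~\ref{lemma:DFS} and~\ref{lemma:forests}, we obtain, for every $t \in [0,1)$,
\begin{equation}
  \label{eq:final}
  \Pr\big(\text{$G_p$ has no cycle longer than $\ell$}\big) \le \left(\frac{e^{-t}}{1-t}\right)^n \exp\big(12\delta n - t^2 p\,e(G)\big).
\end{equation}
Take $t = \eps/2 \le 1/2$. Then
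\[
\log\frac{e^{-t}}{1-t} = \sum_{j \ge 2}\frac{t^j}{j} \le \frac{t^2}{2} + \frac{2t^3}{3}
\qquad \text{and} \qquad
\frac{t^2p\,e(G)}{n} \ge \frac{(1+\eps)t^2}{2} = \frac{t^2}{2} + t^3.
\]
As $t^3/3 = \eps^3/24 \ge 13\delta$, the right-hand side of~\eqref{eq:final} is at most $\exp\big((12\delta - t^3/3)n\big) \le \exp(-\delta n)$. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:KS}. \qed

\section{Concluding remarks}
\label{sec:remarks}

\subsection{Dependence of $\delta$ on $\eps$}

For $\eps \le 1$, we obtained Theorem~\ref{thm:KS} with $\delta = \eps^3/400$ for all $k \ge 800/\eps^3$, and we did not use that $\HH$ is good. Krivelevich and Samotij~\cite[Section~6.1]{KrSa} ask whether, for empty $\HH$, the cycle can be taken to have length of order $\eps^2k$. Theorem~\ref{thm:main} does not settle this.

\subsection{The bound on forests}

If $G$ has average degree $k$ and $\lambda = pk > 1$, the best choice in Lemma~\ref{lemma:forests} is $t = 1-1/\lambda$, which gives
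\[
\sum_F p^{|F|} \le \big(\lambda e^{1/(2\lambda)}\big)^n.
\]
For $p=1$ and $k$-regular $G$ with $k \ge 2$, this is a little weaker than the bound $k^n$ of~\cite{BeCs}. What matters here is that it holds for all graphs and improves exponentially on the trivial bound $e^{\lambda n/2}$ for every $\lambda>1$. This is how the critical probability $1/k$ enters the proof.

\end{document}
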